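\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coeff}{coeff}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}^2}}
\newcommand{\FNC}{\ensuremath{\mathsf{FNC}^2}}
\newcommand{\VNC}{\ensuremath{\mathsf{VNC}^2}}

\title{\textbf{Constant-Depth Algebraic Lower Bounds in \VNC:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
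Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret showed that the theory \VNC\ proves
that the Permanent has no constant-depth algebraic circuits of polynomial size, over any
fixed finite field and over $\Q$. The lower bound therefore has polynomial-size \NC-Frege
proofs. We give a short proof of their theorem, based on three observations.
\begin{description}
\item[Product gates] Modulo products of two variables from the same block, a long product
equals a short product of long sums. This one identity, valid in every characteristic,
replaces set-multilinearization.
\item[Constant degree] The degree of the hard polynomial can be a standard constant.
Diophantine approximation then takes place outside the theory, which never meets a real
number.
\item[Factorisations] All rank upper bounds come with explicit factorisations. The only
further linear algebra needed is that an identity matrix does not factor through a smaller
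dimension, and we prove this directly.
\end{description}
\end{abstract}

\section{Introduction}

One way to measure the difficulty of a circuit lower bound is to find a weak theory of
arithmetic that proves it. For algebraic circuits this programme was begun by Garl\'{\i}k,
Gryaznov, Lu, Santhanam and Tzameret~\cite{GGLST26}. Their main theorem places the
constant-depth lower bounds of Limaye, Srinivasan and Tavenas~\cite{LST25} and
Forbes~\cite{For24} in \VNC. Their proof follows the original arguments step by step, and
so brings into the theory a matrix rank function, approximations of $\exp$ and $\ln$, and
the combinatorics of set partitions. We ask:
\begin{quote}\itshape
How much of this apparatus does the provability of the lower bound require?
\end{quote}
It turns out that iterated sums and products, with their ring laws, are enough.

\subsection{The rank method at constant depth}

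The method of~\cite{LST25}, which builds on Nisan and Wigderson~\cite{NW97}, divides the
variables into row blocks and column blocks and arranges the set-multilinear coefficients
of a polynomial in a matrix. The logarithms of the two block sizes have ratio close to
$\sqrt2$. As a result, any small nonempty set of blocks gives a matrix that is far from
square, and whose rank is therefore small relative to its area. To use this, one converts
the circuit into a set-multilinear circuit, unfolds it into a formula, and analyses the
degrees of the factors at each product gate. In small characteristic, Forbes~\cite{For24}
performs the conversion using the Binet--Minc identity.

\subsection{Our results}

We give a new proof of the following theorem, for the same formula and the same fields.

\begin{theorem}[{\cite[Theorem 1.1]{GGLST26}}; informal, see Theorems~\ref{thm:main}
and~\ref{thm:frege}]\label{thm:intro}
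Let $\F$ be a fixed finite field or $\Q$. For each polynomial size bound and each constant
depth, \VNC\ proves that circuits over $\F$ of that size and depth do not compute the
Permanent of large order. The propositional translations of this statement have
polynomial-size \NC-Frege proofs.
\end{theorem}

\paragraph*{Proof overview for Theorem~\ref{thm:intro}}
We fix a constant number $d$ of blocks and evaluate the given circuit in the ring where two
variables from the same block multiply to zero. Call an element \emph{thin} if the relative
rank of its coefficient matrix on each set $S$ of blocks decays exponentially in $|S|$.
Thinness passes through every gate, with some loss in the rate of decay.

\subparagraph*{Bounded operations:} The exponent is additive in $S$, so a constant number
of additions, multiplications and inversions does not change the rate.

\subparagraph*{Long sums:} For large $S$ the decay pays for the number of summands. For
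small $S$ the shape of the matrix gives the bound.

\subparagraph*{Long products:} An element $f_j$ with constant term $1$ factors as
$\prod_{i\le d}(1+h_{ij})$, with $h_{ij}$ in the ideal generated by the $i$th block. This
ideal has square zero, so
\[
  \prod_j f_j=\prod_{i=1}^d\Bigl(1+\sum_j h_{ij}\Bigr),
\]
and the previous two cases apply.

\medskip
On the other hand, the Permanent projects to a polynomial whose coefficient matrix is the
identity, and this polynomial is not thin. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.53\linewidth}p{0.39\linewidth}}
\hline
\textbf{In \cite{GGLST26}} & \textbf{Here}\\
\hline
Binet--Minc identity, Stirling and Bell numbers, surjective Permanents, circuit
transformation & Identity~\eqref{eq:product}\\
Unfolding into formulas, two types of product term & One invariant on the original gates\\
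Approximate $\exp$, $\ln$ and relative rank, with error terms & Standard integer exponents\\
Rank function of~\cite{KK23}, resting on the determinant identities of~\cite{TC21} &
Factorisations and Section~\ref{sec:rank}\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Relation to other work}

The unequal blocks, the ratio $\sqrt2$, relative rank, and the distinction between large
and small degree are all due to~\cite{LST25}. Our hard polynomial is one of their word
polynomials, and our projection combines a variant of their branching program with
Valiant's cycle-cover construction~\cite{Val79}. Bhargav, Dutta and Saxena~\cite{BDS22}
already chose block sizes according to the depth. Identity~\eqref{eq:product} does the job
of Newton's identities in~\cite{SW01,LST25} and of the Binet--Minc identity
in~\cite{For24}. Amireddy \emph{et al.}~\cite{AGKST23} avoid set-multilinearization in a
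different way, through homogeneous circuits and shifted partial derivatives.

Garl\'{\i}k, Gryaznov, Ren and Tzameret~\cite{GGRT26} proposed the weak rank principle as
an axiom from which to derive circuit lower bounds. The results of Section~\ref{sec:rank}
follow from the Cayley--Hamilton theorem in \VNC, which Tzameret and Cook~\cite{TC21}
proved by extending Hrube\v{s} and Tzameret~\cite{HT15}. We include a direct argument so as
not to depend on that development. Its trace computation for companion matrices is
classical, and Soltys~\cite{Sol05} used it in a weak theory together with a linear
independence assumption. We avoid that assumption by expanding in power series around a
convenient matrix. This is Strassen's device~\cite{Str73}; it is used in~\cite{HT15}, and
Kaltofen~\cite{Kal92} applied it to Krylov sequences. The passage from an annihilating
polynomial to the rank principle follows~\cite{SC04,Sol05}.

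Superpolynomial lower bounds for the Permanent against unrestricted circuits have recently
been announced; see the account in~\cite{Pru26}. We have not examined those proofs, do not
use them, and know of no formalisation of them in \VNC.

\subsection{Discussion and conclusions}

Theorem~\ref{thm:intro} is a scheme, with one sentence for each size exponent and depth.
This is why a constant degree suffices. The proof in~\cite{GGLST26} lets the degree grow,
and obtains an explicit superpolynomial bound for word polynomials as an intermediate step.
We bypass that step. The hardness results of~\cite{GGLST26} for $\mathsf{PCR}$ and
$\mathsf{IPS}$ are independent of Theorem~\ref{thm:intro} and are not treated here.

\section{Preliminaries}

\subsection{Algebraic complexity}

Throughout, $\F$ is $\Q$ or a fixed finite field, and $[d]=\{1,\dots,d\}$. A circuit is a
directed acyclic graph whose sources are labelled by variables or scalars, and whose other
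nodes are $+$ and $\times$ gates of unbounded fan-in. Its \emph{size} is the number of
nodes. The \emph{height} of a node is the length of a longest path ending there, and the
\emph{depth} is the largest height. We write $\widehat C$ for the polynomial computed
by $C$, and $\perm_m=\sum_{\sigma\in S_m}\prod_{u}y_{u,\sigma(u)}$.

A \emph{factorisation of width $r$} of a matrix $M$ is an equation $M=AB$ in which $A$ has
$r$ columns. We build factorisations by three rules.
\begin{itemize}
\item[(F1)] A $k\times l$ matrix has one of width $\min(k,l)$, namely $IM$ or $MI$.
\item[(F2)] Widths add under sums: $\sum_j A_jB_j=AB$, where $A$ has the $A_j$ side by side
and $B$ has the $B_j$ one above another.
\item[(F3)] Widths multiply under Kronecker products:
$(AB)\otimes(A'B')=(A\otimes A')(B\otimes B')$.
\end{itemize}

\subsection{Bounded arithmetic}\label{sec:ba}

We work in the universal conservative extension $\overline{\VNC}$ of
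\VNC~\cite[Chapter~IX]{CN10}, which we call \emph{the theory}. It has symbols for the \FNC\
functions, and proves comprehension, induction and minimisation for $\Sigma_0^B$ formulas
in these symbols. Functions can be composed, defined by cases, and tabulated over a bounded
range of indices. A \emph{standard} number is one fixed outside the theory. All constants
in $O(\cdot)$, and all thresholds implicit in ``large'', are standard.

Integers are coded in binary, rationals as fractions, matrices as arrays, and polynomials
as full coefficient vectors. We use the following routine facts about this coding
(cf.~\cite{CN10,CF12,GGLST26}).

Iterated sums are available, and the theory proves the rules for splitting, reindexing,
exchanging and distributing them. These give the ring laws for matrices and polynomials,
the identity $\tr(AB)=\tr(BA)$, and (F1)--(F3).

Iterated products in these rings, including matrix powers, are available whenever the
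number of monomials is polynomially bounded. They are computed by a balanced tree, in
logarithmically many rounds of an $\mathsf{NC}^1$ operation; over $\Q$ one first clears
denominators. The theory proves $\prod_{j\le k+1}f_j=(\prod_{j\le k}f_j)f_{k+1}$. Indeed,
fill the leaves after the $k$th with $1$, and then change leaf $k+1$ to $f_{k+1}$. By
induction along the path to the root, each value on that path is multiplied on the right by
$f_{k+1}$.

Every induction carried out inside the theory below is on a $\Sigma_0^B$ property of
explicitly computed arrays.

\subsection{The lower bound formula}\label{sec:formula}

We recall the formula of~\cite[Section~5]{GGLST26}, writing $C$ for the tuple of strings
that codes a circuit. Fix a rational $0<c<1/20$, and put
\[
  \lambda(N)=\bigl\lfloor c\log_2\lfloor\log_2N\rfloor\bigr\rfloor,\qquad
  m(N)=2+\lambda(N)\,2^{10\lambda(N)}.
\]
The predicate $\mathbf{Circuit}_{\perm}(C,m)$ says that $C$ is a circuit in the variables
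of $\perm_m$. The function $\mathbf{Coeff}(C,k,N)$ evaluates $C$ gate by gate on
coefficient vectors, dropping monomials of degree above $k$, and pads the result to $N$
coordinates. The function $\mathbf{Perm}(m,N)$ gives the coefficient vector of $\perm_m$.
The predicate $\mathbf{SetMultOutput}(C,m,N)$ says that each monomial occurring in the full
coefficient vector of $\widehat C$ has exactly one variable from each row. For a polynomial
$s$ and a constant $\Delta$, and with $m=m(N)$, let $\mathrm{LB}_{s,\Delta}(N,C)$ be
\begin{multline*}
  \mathbf{Circuit}_{\perm}(C,m)\land\mathbf{SetMultOutput}(C,m,N)\land
  \mathbf{Size}(C)<s(m)\land\mathbf{Depth}_{2\Delta}(C)\\
  \longrightarrow\ \mathbf{Coeff}(C,m,N)\ne\mathbf{Perm}(m,N).
\end{multline*}

\section{The Rank Principle in \texorpdfstring{\VNC}{VNC2}}\label{sec:rank}

\begin{lemma}\label{lem:annihilate}
Let $K$ be $\Z$ or $\Q$. The theory proves that for every $R\times R$ matrix $B$ over $K$,
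with $R\ge1$, there is a monic $\chi\in K[x]$ such that $\chi(B)=0$.
\end{lemma}

\begin{proof}
Let $\mathbf e_0,\dots,\mathbf e_{R-1}$ be the unit vectors, and let $L$ be the shift
matrix, so that $L\mathbf e_j=\mathbf e_{j+1}$ for $j<R-1$ and $L\mathbf e_{R-1}=0$. Over
$K[\tau]$ put
\[
  M=L+\tau(B-L),\qquad v_j=M^j\mathbf e_0\quad(0\le j<2R).
\]
Write $\equiv$ for congruence modulo $\tau^{R+1}$. The matrix $U$ with columns
$v_0,\dots,v_{R-1}$ equals $I$ modulo $\tau$. Hence $V=\sum_{i=0}^R(I-U)^i$ satisfies
$UV\equiv VU\equiv I$. From the entries of $-Vv_R$ we obtain
$\alpha_1,\dots,\alpha_R\in K[\tau]$, of degree at most $R$, such that
$\sum_{i=0}^R\alpha_iv_{R-i}\equiv0$, where $\alpha_0=1$. Multiplying by powers of $M$
gives
\begin{equation}\label{eq:recurrence}
  \sum_{i=0}^R\alpha_iv_{l-i}\equiv0\qquad(R\le l<2R).
\end{equation}

For $1\le k\le R$ let $H_k=\sum_{i=0}^k\alpha_iM^{k-i}$. We compute its trace in the basis
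$v_0,\dots,v_{R-1}$. For $j<R$ we have $H_kv_j=\sum_{i=0}^k\alpha_iv_{j+k-i}$. If $j+k<R$,
this is an expansion in the basis, and the coefficient of $v_j$ is $\alpha_k$. If
$j+k\ge R$, then~\eqref{eq:recurrence} gives
$H_kv_j\equiv-\sum_{i=k+1}^R\alpha_iv_{j+k-i}$, which involves only $v_0,\dots,v_{j-1}$.
Therefore $\tr H_k\equiv\tr(VH_kU)\equiv(R-k)\alpha_k$. Comparing with the definition of
$H_k$, we get
\[
  k\alpha_k\equiv-\sum_{i=0}^{k-1}\alpha_i\tr(M^{k-i}).
\]
It follows by induction that $\deg\alpha_k\le k$. Indeed, the right side has degree at most
$k$ by the induction hypothesis, and the left side has degree at most $R$. So the two sides
are equal, and $k\ne0$ in $K$.

Consequently the entries of $H_R$ have degree at most $R$. By~\eqref{eq:recurrence},
$H_RU\equiv0$, so $H_R\equiv0$, and hence $H_R=0$ over $K[\tau]$. Setting $\tau=1$ shows
that $\chi(x)=\sum_i\alpha_i(1)x^{R-i}$ annihilates $B$.
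\end{proof}

\begin{corollary}[Rank principle]\label{cor:rank}
The theory proves that the identity matrix $I_R$ over $\F$ has no factorisation of width
less than $R$.
\end{corollary}

\begin{proof}
Suppose $I_R=AB$ is such a factorisation. If $\F$ is finite, replace each entry by the
matrix of multiplication by that entry over the prime field. This scales $R$ and the width
by the same constant, so we may assume that $\F$ is a prime finite field or $\Q$. Make $A$
and $B$ square by appending zero columns to $A$ and zero rows to $B$. Then still $AB=I$,
and the last row of $B$ is zero.

By Lemma~\ref{lem:annihilate}, some monic $\chi\in\F[x]$ annihilates $B$; in the finite
case, lift $B$ to $\Z$ and reduce the resulting identity. Write $\chi=x^j\psi$ with
$\psi(0)\ne0$. By induction $A^jB^j=I$, so $\psi(B)=A^j\chi(B)=0$. But every positive power
of $B$ has zero last row, so the last diagonal entry of $\psi(B)$ is $\psi(0)\neq0$.
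\end{proof}

\section{Short Proofs of the Constant-Depth Lower Bound}

Fix standard integers $e,\Delta\ge1$, the size exponent and the depth. Define the standard
integers
\[
  \kappa=5e,\qquad t_0=16\kappa^2,\qquad t_{h+1}=t_h^3,\qquad
  q=t_\Delta,\qquad p=\lfloor\sqrt2\,q\rfloor,\qquad d=p+q.
\]
Then $q<p<2q$, and each of $t_0,\dots,t_\Delta$ divides $q$. From now on we argue in the
theory, with a number variable $n\ge1$.

\subsection{The word polynomial}

Let $\Gamma$ be an alphabet of $n^2$ letters. Cut the integer interval $[0,pq)$ into $q$
\emph{row intervals} of length $p$, and also into $p$ \emph{column intervals} of length
$q$. List all these intervals as $J_1,\dots,J_d$, so that their left endpoints satisfy
$\ell_1\le\dots\le\ell_d$. To $J_i$ attach the \emph{block} of variables
$X_i=\{x_{i,u}:u\in\Gamma^{J_i}\}$, and define
\[
  P=\sum_{z\in\Gamma^{[0,pq)}}\ \prod_{i=1}^d x_{i,\,z|_{J_i}}.
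\]

Let $\A$ be the quotient of $\F[X_1,\dots,X_d]$ by all products of two variables, equal or
not, from the same block. Its elements are coded by their coefficients on the monomials
with at most one variable from each block. There are at most $(1+n^{2p})^d$ of these, which
is polynomial in $n$. In $\A$, the ideal generated by any one block has square zero, and
any product of $d+1$ elements with zero constant term is zero.

Let $S\subseteq[d]$ index $a$ row blocks and $b$ column blocks, and put $w(S)=ap+bq$. For
$f\in\A$ we define the $n^{2ap}\times n^{2bq}$ matrix $M_S(f)$. A row chooses one variable
from each row block of $S$, and a column chooses one from each column block of $S$. The
entry is the coefficient in $f$ of the product of the chosen variables. With the natural
identification of indices, multiplication in $\A$ reads
\begin{equation}\label{eq:kronecker}
  M_S(fg)=\sum_{T\subseteq S}M_T(f)\otimes M_{S\setminus T}(g).
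\end{equation}
For $S=[d]$, each row and each column spells a word in $\Gamma^{[0,pq)}$. The corresponding
monomial occurs in $P$ exactly when the two words agree. Thus
\begin{equation}\label{eq:identity}
  M_{[d]}(P)=I_R,\qquad R=n^{2pq}=n^{w([d])}.
\end{equation}

\subsection{Thin elements}

\begin{definition}
Let $t$ be a standard divisor of $q$. An element $f\in\A$ is \emph{$t$-thin} if, for every
$S\subseteq[d]$, the matrix $M_S(f)$ has a factorisation of width
\[
  O\bigl(n^{\,w(S)-q|S|/t}\bigr).
\]
\end{definition}

The exponent is a standard integer, and it is nonnegative because $w(S)\ge q|S|$.
Increasing $t$ weakens the condition.

Formally, the definition applies to a family: $f$ is given by a function symbol whose
arguments are $n$, the input strings, and indices such as the name of a gate. We require
the factorisations to be given by function symbols of the same arguments, provably correct
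in the theory, with one $O$-constant for the whole family. Each of the next three proofs
builds the new factorisations from the old ones by (F1)--(F3), tabulation and definition by
cases. In particular, no choice axiom is used.

\begin{lemma}[Bounded operations]\label{lem:bounded}
Scalars and variables are $t$-thin. If $f$ and $g$ are $t$-thin, then so are $f+g$, $fg$,
and the result of setting some blocks to zero in $f$. If moreover $f$ has constant term
$1$, then $f$ is invertible and $f^{-1}$ is $t$-thin.
\end{lemma}

\begin{proof}
For a scalar or a variable, each $M_S$ has at most one nonzero entry, so width $1$
suffices. For $f+g$ use (F2). For $fg$ apply (F3) and (F2) to~\eqref{eq:kronecker}: there
are at most $2^d=O(1)$ terms, and the exponents for $T$ and $S\setminus T$ add up to the
exponent for $S$. Setting blocks to zero either preserves $M_S$ or makes it zero. Finally,
$(1-f)^{d+1}=0$, so $f^{-1}=\sum_{i=0}^d(1-f)^i$, which takes a standard number of
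additions and multiplications.
\end{proof}

In the next two lemmas, $t$ is one of $t_0,\dots,t_{\Delta-1}$. Thus $t\ge16\kappa^2$ and
$t^3$ divides $q$.

\begin{lemma}[Long sums]\label{lem:sum}
A sum of at most $n^{\kappa q}$ elements that are $t$-thin is $t^3$-thin.
\end{lemma}

\begin{proof}
Let $S$ index $a$ row blocks and $b$ column blocks, and let $k=a+b$. If $k=0$, the matrix
is $1\times1$ and there is nothing to prove.

Suppose $k\ge2\kappa t$. Then (F2) gives width $O(n^{w(S)-qk/t+\kappa q})$. This suffices,
because
\[
  \frac{qk}{t}-\kappa q\ \ge\ \frac{qk}{2t}\ \ge\ \frac{qk}{t^3}.
\]

Suppose $0<k<2\kappa t$. Then (F1) gives width $n^{2\min(ap,bq)}=n^{w(S)-|ap-bq|}$, so we
need $|ap-bq|\ge qk/t^3$. This is an inequality between standard integers, and we may
verify it outside the theory. Since $2a^2-b^2$ is a nonzero integer,
$|a\sqrt2-b|\ge1/(a\sqrt2+b)\ge1/(2k)$. Also $4k^2\le16\kappa^2t^2\le t^3\le q$. Hence
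\[
  |ap-bq|\ \ge\ q\,|a\sqrt2-b|-a\ \ge\ \frac q{2k}-k\ \ge\ \frac q{4k}\ \ge\ \frac{qk}{t^3}.
  \qedhere
\]
\end{proof}

\begin{lemma}[Long products]\label{lem:product}
A product of at most $n^{\kappa q}$ elements that are $t$-thin is $t^3$-thin.
\end{lemma}

\begin{proof}
Suppose first that the factors $f_1,\dots,f_r$ all have constant term $1$. Let $f_j^{(i)}$
be $f_j$ with $X_{i+1},\dots,X_d$ set to zero, so that $f_j^{(0)}=1$ and $f_j^{(d)}=f_j$.
For $i\in[d]$ put
\[
  h_{ij}=\bigl(f_j^{(i)}-f_j^{(i-1)}\bigr)\big/f_j^{(i-1)}.
\]
These elements are $t$-thin by Lemma~\ref{lem:bounded}. Since
$1+h_{ij}=f_j^{(i)}/f_j^{(i-1)}$, we have $f_j=\prod_{i=1}^d(1+h_{ij})$. Moreover, $h_{ij}$
lies in the ideal generated by $X_i$, and any two elements $g,g'$ of this ideal satisfy
$(1+g)(1+g')=1+g+g'$. By induction on the number of factors,
\begin{equation}\label{eq:product}
  \prod_{j=1}^r f_j=\prod_{i=1}^d\Bigl(1+\sum_{j=1}^r h_{ij}\Bigr).
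\end{equation}
Each sum on the right is $t^3$-thin by Lemma~\ref{lem:sum}. As $d$ is standard,
Lemma~\ref{lem:bounded} shows that the product is $t^3$-thin.

In general, if more than $d$ factors have constant term zero, the product is zero.
Otherwise set these factors aside, divide each remaining factor by its constant term, and
apply the first case. Then multiply by the product of those constant terms and by the
factors set aside. This takes at most $d+1$ applications of Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{The lower bound for the word polynomial}

An \emph{evaluation in $\A$} of a circuit in the variables $X_1,\dots,X_d$ is a table of
elements of $\A$, one for each node. It gives each source its label, and each gate the sum
or product of the values of its inputs.

\begin{lemma}\label{lem:word}
The theory proves that, for large $n$, no evaluation in $\A$ of a circuit of size at most
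$n^{\kappa q}$ and depth at most $\Delta$ has output $P$.
\end{lemma}

\begin{proof}
For $h=0,\dots,\Delta$, the values of the nodes of height at most $h$ form a $t_h$-thin
family. For $h=0$ this is Lemma~\ref{lem:bounded}, and Lemmas~\ref{lem:sum}
and~\ref{lem:product} lead from $h$ to $h+1$. This induction takes place outside the
theory: it composes $\Delta$ constructions and their correctness proofs.

The output is therefore $q$-thin, so its matrix $M_{[d]}$ has a factorisation of width
$O(n^{2pq-d})$. For large $n$ this width is less than $R=n^{2pq}$. By~\eqref{eq:identity}
and Corollary~\ref{cor:rank}, the output is not $P$.
\end{proof}

\subsection{The lower bound for the Permanent}

Let $D\ge m$, and assume $(D+1)^{m^2}\le N$ for some number $N$. Then polynomials of degree
at most $D$ in the variables of $\perm_m$ can be coded by coefficient vectors. A
\emph{projection} $\rho$ maps each $y_{u,v}$ to $0$, to $1$, or to a variable of $\A$. We
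extend it to monomials by iterated multiplication, and to coefficient vectors by
$\rho(f)=\sum_\mu\coeff_\mu(f)\rho(\mu)\in\A$. This map is linear. Since
$\rho(\mu\nu)=\rho(\mu)\rho(\nu)$ for monomials, distributivity gives
\begin{equation}\label{eq:hom}
  \rho(fg)=\rho(f)\rho(g)\qquad\text{whenever }\deg f+\deg g\le D.
\end{equation}

\begin{lemma}\label{lem:projection}
In this setting, the theory proves that if $m\ge1+dn^{2p}$, then $\rho(\perm_m)=P$ for some
projection $\rho$.
\end{lemma}

\begin{proof}
Define the \emph{windows} $W_i=[\ell_i,\ell_i+p)\cap[0,pq)$, so that $J_i\subseteq W_i$.
Take a vertex $o$ and, for each $i\in[d]$, a layer of vertices $(i,u)$ with
$u\in\Gamma^{W_i}$. Draw edges from $o$ to all of layer $1$, and from $(i-1,u')$ to $(i,u)$
whenever $u'$ and $u$ agree on $W_{i-1}\cap W_i$. Give each of these edges the label
$x_{i,\,u|_{J_i}}$, where $(i,u)$ is its head. Draw edges labelled $1$ from all of layer
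$d$ to $o$. Finally, add isolated vertices until there are $m$ vertices, and put a loop
labelled $1$ on every vertex except $o$. Let $\rho$ map the variable matrix to the labelled
adjacency matrix of this graph.

The windows cover $[0,pq)$, and those containing a given position are consecutive in the
list. Hence the cycles $o,(1,u_1),\dots,(d,u_d),o$ correspond bijectively to the words
$z\in\Gamma^{[0,pq)}$, by $u_i=z|_{W_i}$. The labels on the cycle of $z$ multiply to the
term of $P$ indexed by $z$.

Let $\sigma$ be a permutation that uses only edges of the graph. As $o$ has no loop,
following $\sigma$ from $o$ for $d+1$ steps traces one of these cycles. All other vertices
are fixed by $\sigma$. Otherwise, take a moved vertex off the cycle in the highest possible
layer. Its image lies on the cycle or is a fixed vertex, and in either case has a second
preimage. Conversely, each of these cycles extends by loops to a permutation. So the terms
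of $\perm_m$ that survive $\rho$ map bijectively to the terms of $P$. Both directions of
this bijection are explicit, so the theory can reindex the sum.
\end{proof}

\begin{theorem}\label{thm:main}
For every polynomial $s$ and every constant $\Delta_0\ge1$ there is a standard $N_1$ such
that \VNC\ proves $\forall N\ge N_1\,\forall C\ \mathrm{LB}_{s,\Delta_0}(N,C)$.
\end{theorem}

\begin{proof}
Use the parameters of this section with $\Delta=2\Delta_0$, and with $e$ such that
$s(m)\le m^e$ for all $m\ge2$. Let $N$ be large, and put
\[
  m=m(N),\qquad D=m^{e\Delta},\qquad n=\max\{k: k^{4q}\le m\}.
\]
Both $m$ and $n$ exceed any given standard bound once $N$ is large. Since $p<2q$, we have
\[
  1+dn^{2p}\le n^{4q}\le m<(n+1)^{4q}\le n^{5q},
  \qquad\text{and so}\qquad m^e\le n^{\kappa q}.
\]
With $\lambda=\lambda(N)$, and since $1/c>20$, we also have
\[
  m^2\lceil\log_2(D+1)\rceil=O(\lambda^32^{20\lambda})
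  \le2^{\lfloor\lambda/c\rfloor}\le\lfloor\log_2N\rfloor .
\]
This only compares a fixed polynomial in $\lambda$ with an exponential, which bounded
induction can do. Thus $(D+1)^{m^2}\le N$.

Suppose that $\mathrm{LB}_{s,\Delta_0}(N,C)$ fails. Compute the coefficient vectors of all
nodes of $C$, in $\Delta$ rounds. A node of height $h$ has degree at most $m^{eh}\le D$,
and the same bound holds for the partial products at that node. So no monomial is dropped.
Truncation respects sums and products, and hence $\mathbf{Coeff}(C,m,N)$ lists the terms of
$\widehat C$ of degree at most $m$. By $\mathbf{SetMultOutput}$ there are no other terms.
Therefore $\widehat C=\perm_m$.

Apply the projection $\rho$ of Lemma~\ref{lem:projection} to the vector at every node. By
linearity, and by~\eqref{eq:hom} with induction on the number of factors, the result is an
evaluation in $\A$ of the circuit obtained by relabelling the sources of $C$ according to
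$\rho$. This circuit has size at most $n^{\kappa q}$ and depth at most $\Delta$, and its
output is $\rho(\perm_m)=P$. This contradicts Lemma~\ref{lem:word}.

We have argued in $\overline{\VNC}$. By conservativity, \VNC\ proves the sentence with the
function symbols replaced by their definitions.
\end{proof}

The last step is the same as in~\cite{GGLST26}. Under the standard propositional
translation (see~\cite{CN10,TC21}), a theorem of $\overline{\VNC}$ that is the universal
closure of a $\Sigma_0^B$ formula becomes a family of tautologies, with function symbols
represented by their circuits. These tautologies have \NC-Frege proofs of size polynomial
in the number arguments and the lengths of the string arguments. Applying this to
Theorem~\ref{thm:main} completes the proof of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:frege}
For every polynomial $s$ and every constant $\Delta_0\ge1$, the propositional translations
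of $\mathrm{LB}_{s,\Delta_0}(N,C)$, for $N\ge N_1$ and circuit codes of length polynomial
in $N$, have \NC-Frege proofs of size polynomial in $N$.\qed
\end{theorem}

\section*{AI notice}
This paper was written by an AI system. The proofs have not been machine-checked.

\end{document}
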